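\documentclass[10pt]{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}

\begin{document}
\title{Large deviations of the gaps of random walks\\ for general symmetric jump densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the gap $d_k$ between the $k$-th and the $(k+1)$-th maximum of a long random walk whose jumps have an arbitrary bounded symmetric density with finite variance. We obtain the density $p_k(\Delta)$ of $d_k$ for large $k$, with a relative error that vanishes uniformly from the typical scale $\Delta=O(k^{-1/2})$ up to $\Delta=O(1)$. The large deviation law $p_k(\Delta)\sim k^{-3/2}\varphi(\Delta)$, previously found for Erlang jumps, holds if and only if the jumps have a finite third moment. The function $\varphi$ is then given by a universal formula in terms of the mean number of gaps larger than $\Delta$. When the third moment is infinite we find the law that replaces it. We also prove the multiscaling of the moments of $d_k$ under a fourth moment condition, and describe the crossover between the edge and the bulk for a walk of finite length. The proofs rest on an exact generating function, $\sinh^2\theta$, whose phase $\theta$ obeys the sinh-Gordon equation up to a controlled error.
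\end{abstract}

\section{Introduction}

The maximum of a sample is only the first entry of an ordered list, and in extreme value statistics one often needs to know how closely the next entries follow it. For independent variables this is a classical question. For strongly correlated variables few models can be analysed, the basic one being the random walk
\[
x_0=0,\qquad x_i=x_{i-1}+\eta_i ,
\]
with independent jumps $\eta_i$ drawn from an even density $f$ of variance $\sigma^2$. Let $M_{1,n}>\dots>M_{n,n}$ be the ordered values of $x_1,\dots,x_n$, and let $d_{k,n}=M_{k,n}-M_{k+1,n}$. As $n\to\infty$ the gap $d_{k,n}$ converges in law to a variable $d_k$ \cite{PT1}, whose density we call $p_k$.

Schehr and Majumdar \cite{SM} computed $p_k$ for exponential jumps. Battilana, Majumdar and Schehr \cite{BMS} extended the analysis to the Erlang densities $f_p(\eta)=|\eta|^pe^{-|\eta|}/(2\,p!)$, and found two regimes at large $k$:
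\begin{equation}\label{old}
p_k(\Delta)\sim\frac{\sqrt k}{\sigma}P\Big(\frac{\sqrt k\Delta}{\sigma}\Big)\ \ \text{for }\Delta=O(k^{-1/2}),\qquad
p_k(\Delta)\sim\frac{\varphi_p(\Delta)}{k^{3/2}}\ \ \text{for }\Delta=O(1).
\end{equation}
The function $P$ does not depend on $p$. In the form given by Pitman and Tang \cite{PT2}, who proved the first line of behaviour for exponential jumps, it reads
\[
P=-T',\qquad T(x)=\sqrt{\frac2\pi}\int_0^\infty r^2e^{-r^2/2-2xr}\,dr ,
\]
so that $\sqrt{8\pi}\,x^3T(x)\to1$ and $\sqrt{8\pi}\,x^4P(x)\to3$ as $x\to\infty$.

Later, De Bruyne, Majumdar and Schehr \cite{DMS} obtained an exact expression for the gap density by inclusion--exclusion. From it they derived the typical regime of \eqref{old} for general $f$, and its analogue for L\'evy flights. Gaps in the bulk, $k\propto n$, were computed for exponential jumps in \cite{LMS}, and the largest gap of a general walk was studied by Vysotsky \cite{Vy}. To our knowledge, however, the second regime of \eqref{old} has been obtained only for Erlang jumps, with $\varphi_p$ written down only for $p=0$. Even there, the range $k^{-1/2}\ll\Delta\ll1$ was inferred by matching the two ends. Here we settle these questions for general $f$. We make no claim to the typical law itself, but we need it in a local form and therefore include a proof.

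\medskip\noindent{\bf Summary of main results.} We assume that $f$ is even and bounded, with $\sigma^2<\infty$. We write $\av{\cdot}$ for expectations, $a\in(0,\infty]$ for the upper end of the support of $f$, and $\gamma=1/(\sigma\sqrt{8\pi})$.

Let $g_j(dy)=\Pr(x_1>0,\dots,x_j>0,\ x_j\in dy)$, with $g_0=\delta_0$, and for $x\ge0$ put
\[
F(x)=\sum_{i,j\ge0}z^{2i+1}w^{2j+1}\iint g_i(dy)\,g_j(dy')\,f(x+y+y').
\]
Let $K_\Delta$ be the Hankel operator on $[0,\infty)$ with kernel $F(\Delta+x+y)$, and define
\[
q(\Delta)=\sum_{r\ \rm odd}K_\Delta^r(0,0),\qquad \theta(\Delta)=\int_\Delta^\infty q(\delta)\,d\delta .
\]
These are power series in $z$ and $w$ with non-negative coefficients. We abbreviate
\[
E=e^{2\theta},\qquad Y=\cosh2\theta,\qquad Z=\sinh2\theta,\qquad \alpha_z=z/\sqrt{1-z^2}.
\]

\begin{theorem}\label{T1}
For every even density $f$, with no condition on its tails, and every $\Delta\ge0$,
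\begin{equation}\label{exact}
\sum_{k,l\ge1}z^{2k}w^{2l}\Pr(d_{k,k+l}>\Delta)=(\alpha_z^2+\alpha_w^2)\sinh^2\theta+\alpha_z\alpha_w\sinh2\theta .
\end{equation}
At $w=1$,
\begin{equation}\label{stat}
\sum_{k\ge1}z^{2k}\Pr(d_k>\Delta)=\sinh^2\theta,\qquad \sum_{k\ge1}z^{2k}p_k(\Delta)=q\sinh2\theta .
\end{equation}
\end{theorem}

We always use the version of $p_k$ given by \eqref{stat}. A bar denotes the value at $z=w=1$. Thus $N(\Delta)=\sinh^2\bar\theta(\Delta)=\sum_k\Pr(d_k>\Delta)$ is the mean number of gaps larger than $\Delta$, and
\[
\bar Z=2\sqrt{N(N+1)},\qquad \bar Z'=-2\bar q\,\bar Y .
\]
We shall see that $N$ is finite for $\Delta>0$, and that $N\sim\sigma^2/(2\Delta^2)$ as $\Delta\to0$. Define
\[
\mu_k=\frac{\sqrt{2/\pi}}{\sigma^3k^{3/2}}\int_0^\infty y\,e^{-y^2/(2\sigma^2k)}\av{(\eta-y)_+}\,dy,\qquad
\Theta_k(\Delta)=\begin{cases}\gamma k^{-3/2}\int_\Delta^\infty\bar Z(\delta)\,d\delta,&\av{|\eta|^3}<\infty,\\[3pt]
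\gamma\sigma^2k^{-3/2}\Delta^{-1}+\mu_k,&\av{|\eta|^3}=\infty.\end{cases}
\]
Our main result covers the typical, intermediate and large gaps in one formula.

\begin{theorem}\label{T2}
Fix $L\in(0,a)$ and put $x=\sqrt k\Delta/\sigma$. As $k\to\infty$, uniformly in $0<\Delta\le L$,
\begin{align}
\Pr(d_k>\Delta)&\sim\bar Z(\Delta)\,\Theta_k(\Delta)\times\sqrt{8\pi}\,x^3T(x),\label{mainT}\\
p_k(\Delta)&\sim\Big[-\bar Z'(\Delta)\,\Theta_k(\Delta)+\gamma k^{-3/2}\bar Z(\Delta)^2\Big]\times\frac{\sqrt{8\pi}}3\,x^4P(x).\label{mainP}
\end{align}
\end{theorem}

The last factors tend to $1$ when $\Delta\gg k^{-1/2}$. The theorem has three consequences.

(i) If $\av{|\eta|^3}<\infty$, then for fixed $\Delta\in(0,a)$ we have $\Pr(d_k>\Delta)\sim k^{-3/2}\Phi(\Delta)$ and $p_k(\Delta)\sim k^{-3/2}\varphi(\Delta)$, where $\varphi=-\Phi'$ and
\begin{equation}\label{Phi}
\Phi(\Delta)=\frac1\sigma\sqrt{\frac2\pi}\,\sqrt{N(\Delta)(N(\Delta)+1)}\int_\Delta^\infty\sqrt{N(\delta)(N(\delta)+1)}\,d\delta .
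\end{equation}
The function $\Phi$ is not universal, but its relation to $N$ is.

(ii) If $\av{|\eta|^3}=\infty$, the $k^{-3/2}$ law fails at every $\Delta\in(0,a)$. Instead $\Pr(d_k>\Delta)\sim\mu_k\bar Z(\Delta)$ and $p_k(\Delta)\sim-\mu_k\bar Z'(\Delta)$, with $k^{3/2}\mu_k\to\infty$. For example, if $\Pr(\eta>y)\sim Ay^{-\beta}$ with $2<\beta<3$, then
\[
\mu_k\sim\frac{2^{1-\beta/2}A\,\Gamma\big(\frac{3-\beta}2\big)}{(\beta-1)\sqrt\pi\,\sigma^\beta}\,k^{-\beta/2}.
\]

(iii) With a finite third moment, the typical form in \eqref{old} stays valid along every sequence $\Delta\to0$. Otherwise it is valid along such a sequence exactly when $\Delta k^{3/2}\mu_k\to0$. When $\Delta\to0$ and $\Delta k^{3/2}\mu_k\to\infty$, the $\Delta^{-4}$ tail is replaced by $p_k(\Delta)\sim2\sigma^2\mu_k\Delta^{-3}$.

The remaining range $\Delta\uparrow a$ is governed by two long jumps, one across the gap and one back. Let $H$ be the first positive position of the walk, and put
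\[
\psi(x)=\Pr(H>x),\qquad m_j(x)=\int g_j(dy)\,\psi(x+y).
\]

\begin{theorem}\label{T3}
There is $k_0$ such that, as $\Delta\uparrow a$, uniformly in $k\ge k_0$,
\[
\Pr(d_k>\Delta)\sim\Omega_k(\Delta):=\sum_{i+j=k-1}m_i(\Delta)\,m_j(\Delta).
\]
\end{theorem}

The next statement extends the multiscaling found in \cite{SM,BMS} to general jumps.

\begin{corollary}\label{C1}
Suppose that $\av{\eta^4}<\infty$. As $k\to\infty$,
\[
\av{d_k^m}\sim\Big(\frac{\sigma^2}{8k}\Big)^{m/2}\frac{\Gamma(1+m)\,\Gamma\big(\frac{3-m}2\big)}{\Gamma(3/2)}\quad(0<m<3),\qquad
\av{d_k^3}\sim\frac{3\sigma^3}{4\sqrt{2\pi}}\frac{\ln k}{k^{3/2}} .
\]
For $m>3$, $k^{3/2}\av{d_k^m}\to m\int_0^a\Delta^{m-1}\Phi(\Delta)\,d\Delta\in(0,\infty]$, and the limit is finite if $\av{|\eta|^{(m+5)/2}}<\infty$. The law for $m=3$ fails if $\Pr(\eta>y)\sim Ay^{-\beta}$ with $2<\beta<4$.
\end{corollary}

Finally we return to walks of finite length.

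\begin{theorem}\label{T4}
Fix $\Delta\in(0,a)$. As $k\to\infty$, uniformly in $n\ge2k$,
\[
\Pr(d_{k,n}>\Delta)\sim\Pr(d_k>\Delta)+\frac{\bar Z(\Delta)}{\pi\sqrt{k(n-k)}} .
\]
\end{theorem}

For $k\propto n$ this is the bulk large deviation regime of \cite{LMS}, now for general $f$. With a finite third moment, the two terms balance at $k\asymp\sqrt n$. The stationary large deviation law therefore holds only for $k\ll\sqrt n$.

The connection of Hankel operators with hyperbolic functions and with the sinh-Gordon equation is well known in the theory of integrable systems \cite{TW,Kr}. What we add is that the gaps of every symmetric walk have this structure, and that the rank $k$ generates, asymptotically, the sinh-Gordon flow. Our convolution estimates follow the principle of one large summand, as in \cite{CNW}.

\medskip\noindent{\bf Outline.} Section 2 proves Theorem \ref{T1}, and section 3 illustrates it for exponential jumps. Section 4 derives the sinh-Gordon equation and the bounds that go with it. Section 5 proves Theorems \ref{T2} and \ref{T3} and Corollary \ref{C1}, and evaluates the tail constant for all Erlang densities. Section 6 proves Theorem \ref{T4}, and section 7 concludes. Estimates on walks that stay positive are collected in the appendix.

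\section{General framework: ladder variables and generating functions}

For a series $X$ we write $X_n$ for the coefficient of $z^n$ at $w=1$, and $X\preceq X'$ for a coefficientwise inequality. We put $D=z\partial_z$. The positive constants $c,C$ depend only on $f$ and on cut-offs that have been fixed.

\subsection{Ladder variables}

We use the following classical facts \cite[Chapters XII and XVIII]{Fe}. The mass $b_j$ of $g_j$ is given by the Sparre Andersen formula $\sum_jb_jz^{2j}=(1-z^2)^{-1/2}$, so $b_j\sim(\pi j)^{-1/2}$. The measure $U=\sum_jg_j$ is the renewal measure of $H$, so $U*\psi=1$ on $[0,\infty)$. The density of $H$ is $h(x)=\int U(dy)f(x+y)$. Finally $\av H=\sigma/\sqrt2$, so $V(y)=U([0,y])$ satisfies $V(y)\asymp1+y$ and $V(y)\sim\sqrt2\,y/\sigma$.

Put $W(x)=\int_x^\infty F$ and $G=\bar W$. Then $F_{2j+1}(x)=\int g_j(dy)h(x+y)$ and $W_{2j+1}(x)=m_j(x)$. Moreover
\begin{equation}\label{G}
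G(x)=\int_0^\infty V(y)h(x+y)\,dy,\qquad \int_x^\infty G=\int_0^\infty V(y)\psi(x+y)\,dy .
\end{equation}
The function $G$ is bounded, continuous and non-increasing. It is positive on $[0,a)$ and tends to $0$ at $a$. We also introduce
\[
I_j(x)=j^{-3/2}\int_0^{\sqrt j}(1+y)\psi(x+y)\,dy,\qquad I_j=I_j(0).
\]

\begin{lemma}\label{L1}
(a) For $j\ge1$ the density of $g_j$ satisfies $g_j(y)\le C(1+y)j^{-3/2}$. If $y_j=o(\sqrt j)$, then $g_j(y)\sim2\gamma V(y)j^{-3/2}$ uniformly in $0<y\le y_j$.

(b) Uniformly in $x\ge0$, we have $I_j(x)\le I_i(x)\le(j/i)^{3/2}I_j(x)$ for $1\le i\le j$, $m_j(x)\le CI_j(x)$ for $j\ge1$, and $m_j(x)\ge cI_j(x)$ for $j\ge j_0$. Also $\sum_jI_j<\infty$ and $jI_j\to0$. If $\av{|\eta|^3}<\infty$, then $I_j\asymp j^{-3/2}$ and $\int_0^\infty G<\infty$. Otherwise $j^{3/2}I_j\to\infty$ and $m_j(0)\sim\mu_j$.

(c) We have $F_n(x)\le Cn^{-3/2}$ and $j^{3/2}F_{2j+1}(x)\to2\gamma G(x)$, uniformly in $x\ge0$. In particular $h$ is bounded, and $\bar F\ge c$ on each compact subset of $[0,a)$.
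\end{lemma}

The proof is in the appendix.

\subsection{Distribution of the $k$-th gap: proof of Theorem \ref{T1}}

The event $d_{k,k+l}>\Delta$ occurs exactly when the times can be split into $k$ upper and $l$ lower times, with every upper position exceeding every lower position by more than $\Delta$. The splitting is then unique. We sum over splittings, with weight $z^2$ for an upper time and $w^2$ for a lower time.

A splitting consists of alternating runs of upper and lower times. Mark the lowest position of each upper run and the highest position of each lower run. The marks cut the walk into independent pieces. We share the weight of a mark equally between its two adjacent pieces.

A piece that leads from an upper mark to a lower one consists of $i$ steps that stay above the first mark, one crossing jump, and $j$ steps that stay below the second mark until they reach it. Reading these $j$ steps backwards, we see that the pieces with height difference $x$ have total weight $F(x)\,dx$. By symmetry the same is true of upward pieces. The first and last pieces of the walk have weight $\alpha_z$ or $\alpha_w$, by the Sparre Andersen formula. The only remaining constraint is that the lowest upper mark exceeds the highest lower mark by more than $\Delta$.

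Let $W^{(0)}=1$ and $W^{(r)}(\Delta)=\int_0^\infty K_\Delta^r(0,y)\,dy$. This is the weight of the chains of $r$ crossing pieces that obey the constraint and start from their lowest upper mark. Indeed, place that mark at $0$, the other upper marks at $y_i>0$, and the lower marks at $-\Delta-y_i$. By reflection, $W^{(r)}$ is also the weight of the chains that start from their highest lower mark. Note that $W^{(1)}=W$ and $W^{(r)}\preceq W^r$. Put
\[
\cC=\sum_{r\ \rm even}W^{(r)},\qquad \cS=\sum_{r\ \rm odd}W^{(r)} .
\]
Cut the whole walk at its lowest upper mark, and remove the walks with no lower time. The left side of \eqref{exact} is then
\begin{equation}\label{square}
(\alpha_z\cC+\alpha_w\cS)^2-\alpha_z^2 .
\end{equation}

Next, cut a chain counted by $W^{(r)}(\Delta)$, $r\ge1$, at its highest lower mark. This mark has an odd index $i$ and lies at $-\delta$ for some $\delta>\Delta$. The two parts have weights $K_\delta^i(0,0)\,d\delta$ and $W^{(r-i)}(\delta)$. Summing over $i$ and $r$ gives
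\[
\cS(\Delta)=\int_\Delta^\infty q\,\cC\,d\delta,\qquad \cC(\Delta)=1+\int_\Delta^\infty q\,\cS\,d\delta .
\]
Since $q$ has no constant term, these equations determine the coefficients recursively. Hence $\cC=\cosh\theta$ and $\cS=\sinh\theta$, and \eqref{square} becomes \eqref{exact}.

For each fixed power of $z$, the coefficients of $\cC$ and $\cS$ are summable over the powers of $w$, because $W^{(r)}\preceq W^r$ and $m_j\le1$. Let $l\to\infty$ in \eqref{exact}. The term with $\alpha_w^2=w^2+w^4+\cdots$ converges to the coefficient of $z^{2k}$ in $\sinh^2\theta$ at $w=1$, and the other two terms tend to zero. This proves the first formula in \eqref{stat}. The second follows by differentiation in $\Delta$. \qed

\medskip
At $\Delta=0$ all the probabilities in \eqref{exact} equal $1$. Then \eqref{square} gives $\alpha_z\cC+\alpha_w\cS=\alpha_z\sqrt{1+\alpha_w^2}$. With $z=1/\cosh t$ and $w=1/\cosh t'$, the solution is $\sinh\theta(0)=1/\sinh(t+t')$. Therefore
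\begin{equation}\label{zero}
(z\partial_z+w\partial_w)\,\theta(0)=\alpha_z\alpha_w,\qquad \theta(0)\big|_{w=1}=\operatorname{artanh}z .
\end{equation}
From now until section 6 we set $w=1$.

\section{The example of exponential jumps}

For $f(\eta)=e^{-|\eta|}/2$ we have $\sigma=\sqrt2$ and $h(x)=e^{-x}$. The Wiener--Hopf factorisation gives $\sum_jz^{2j}\int g_j(dy)e^{-y}=2/(1+\sqrt{1-z^2})$. With $z=1/\cosh t$, this yields $F(x)=2e^{-x-t}$. The operator $K_\Delta$ has rank one, and
\[
q=\sinh\theta=\frac1{\sinh(\Delta+t)} .
\]
Thus \eqref{stat} reduces to the generating function of \cite{SM,PT2}. Here $N=\sinh^{-2}\Delta$, and \eqref{Phi} gives
\[
\Phi(\Delta)=\frac{\cosh\Delta}{\sqrt\pi\sinh^3\Delta},\qquad \varphi(\Delta)=\frac{2+\cosh2\Delta}{\sqrt\pi\sinh^4\Delta},
\]
which is the function $\varphi_0$ of \cite{BMS}. Observe also that $\theta$ solves the sinh-Gordon equation $\partial_t\partial_\Delta\theta=\frac12\sinh2\theta$. Equivalently, $Dq=Z/(2\sqrt{1-z^2})$. We now show that this equation survives, up to a small error, for every $f$.

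\section{The case of a general jump density}

\subsection{The sinh-Gordon equation}

\begin{lemma}\label{L2}
There is a sequence $\varepsilon_j\to0$, independent of $\Delta$, such that
\begin{equation}\label{SG}
Dq=\frac{Z}{\sqrt2\,\sigma\sqrt{1-z^2}}+R,\qquad |R_n|\le\sum_{j=1}^n\varepsilon_j\,j^{-1/2}\,Y_{n-j}.
\end{equation}
\end{lemma}

\begin{proof}
Define the measures
\[
\nu_+(dy)=\delta_0(dy)+\sum_{r\ge2\ \rm even}K_\Delta^r(0,y)\,dy,\qquad \nu_-(dy)=\sum_{r\ \rm odd}K_\Delta^r(0,y)\,dy .
\]
Their masses are $\cC$ and $\cS$, so $\Pi=\nu_+\otimes\nu_++\nu_-\otimes\nu_-$ has mass $Y$. In an odd power of $K_\Delta$, the numbers of factors on the two sides of a given factor have the same parity. The Leibniz rule therefore gives
\begin{equation}\label{Leib}
Dq(\Delta)=\int\Pi(dx,dy)\,DF(\Delta+x+y).
\end{equation}
On the other hand,
\[
\int\nu_\pm(dy)\,W(\Delta+x+y)=\int_x^\infty dt\int\nu_\pm(dy)F(\Delta+t+y)=\nu_\mp((x,\infty)).
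\]
Since $\nu_-$ has no atoms, it follows that
\begin{equation}\label{half}
\int\Pi(dx,dy)\,W(\Delta+x+y)=(\nu_+\otimes\nu_-)(x<y)+(\nu_+\otimes\nu_-)(x>y)=\cC\cS=Z/2 .
\end{equation}

It remains to compare $DF(x)$ with $(\sqrt2/\sigma)(1-z^2)^{-1/2}W(x)$. Their coefficients of $z^{2j+1}$ are
\[
(2j+1)F_{2j+1}(x)\qquad\text{and}\qquad\frac{\sqrt2}\sigma\sum_{i\le j}b_{j-i}\,m_i(x).
\]
Both are bounded, and both equal $4\gamma j^{-1/2}(G(x)+o(1))$ uniformly in $x$. For the first, this is Lemma \ref{L1}(c). For the second, the terms $i\le j/2$ are handled by dominated convergence, using $m_i(x)\le m_i(0)$ and $\sum_im_i(x)=G(x)$. The terms $i>j/2$ add up to $O(\sqrt j\,I_j)=o(j^{-1/2})$. Subtracting the corresponding multiple of \eqref{half} from \eqref{Leib} proves the lemma.
\end{proof}

\subsection{A priori bounds}

Put $\omega_n=(\Delta\sqrt n)^{-1}+nI_n$ for $n\ge1$, and $\omega_0=0$. Since $\sqrt n\,\omega_n$ is non-decreasing, $\sum_{j\le n}\omega_j\le2n\omega_n$.

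\begin{lemma}\label{L3}
If $G(x)\le1/2$, then, with $C$ independent of $x$,
\begin{equation}\label{far}
0\le\theta_n(x)-W_n(x)\le C\,G(x)^2I_n,\qquad 2G(x)\le\bar Z(x)\le CG(x).
\end{equation}
For each finite $L$, all $0<\Delta\le L$ and all $n\ge1$,
\begin{equation}\label{apr}
\bar E\le\frac C{\Delta^2},\qquad q_n\le\frac C{\sqrt n}\min\Big(1,\frac1{n\Delta^2}\Big),\qquad n\theta_n\le C\omega_n,\qquad E_n\le\min\Big(2,\frac{C\omega_n}{n\Delta^2}\Big).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the bounds \eqref{far}.} We have $W\preceq\theta\preceq\cS\preceq\sum_{r\ \rm odd}W^r$, which gives the bound on $\bar Z$. Among $r$ indices that add up to $n$, one is at least $n/r$. As $W_i(x)\le CI_i$, Lemma \ref{L1}(b) gives $(W^r)_n\le Cr^{5/2}G(x)^{r-1}I_n$. Summing over $r\ge3$ gives the bound on $\theta_n$.

\emph{Step 2: the total mass.} At $z=1$ we have $\bar F(x)=\int U(dt)h(x+t)$. Since $U*\psi=1$, this implies $K_0\psi=\psi$. Hence
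\[
K_\Delta^2\psi(y)=\int_\Delta^\infty\bar F(x+y)\psi(x)\,dx=\psi(y)-\chi(y),\qquad \chi(y)=\int_0^\Delta\bar F(x+y)\psi(x)\,dx .
\]
Apply $K_\Delta^{2r}$, evaluate at $0$, and sum over $r\ge0$. The sum telescopes to $\int\chi\,d\nu_+\le\psi(0)=1$.

Choose $y_0<a$ with $G(y_0)\le1/2$. For small $\Delta$, Lemma \ref{L1}(c) gives $\chi\ge c\Delta$ on $[0,y_0]$. Thus $\nu_+([0,y_0])\le C/\Delta$ at $z=1$, and so also for $z<1$. For $z<1$ the mass $\cC$ is finite by \eqref{zero}, and $\nu_+((y_0,\infty))\le G(y_0)\,\cS\le\cC/2$. Therefore $\cC\le C/\Delta$. Letting $z\uparrow1$ gives $\bar E\le C\Delta^{-2}$ for small $\Delta$. Monotonicity extends this to $\Delta\le L$.

\emph{Step 3: the coefficients.} Since $\theta(\Delta)\preceq\theta(0)$, formula \eqref{zero} gives $n\theta_n\le1$ and $E_n\le2$. The identity $DE=2E\,D\theta$ reads
\begin{equation}\label{rec}
nE_n=2\sum_{j=1}^nj\theta_j\,E_{n-j},
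\end{equation}
so $E_n\le2\bar E/n$. By \eqref{Leib} and Lemma \ref{L1}(c), $nq_n\le C\sum_{j=1}^nj^{-1/2}E_{n-j}$. This is at most $C\sqrt n$. Splitting the sum at $j=n/2$ shows that it is also at most $C\bar E/\sqrt n$. This proves the bound on $q_n$.

Choose $L'\ge L$ with $G(L')\le1/2$. The bound on $\theta_n$ follows from $\theta_n(\Delta)=\int_\Delta^{L'}q_n+\theta_n(L')$ and \eqref{far}. Finally, return to \eqref{rec}. The terms $j>n/2$ contribute at most $C\omega_n\bar E$. The other terms contribute at most $C(\bar E/n)\sum_{j\le n}\omega_j\le C\omega_n\bar E$.
\end{proof}

\section{Asymptotic analysis}

\subsection{Typical fluctuations}\label{typ}

We show that if $\sqrt k\,\Delta_k/\sigma\to x\in[0,\infty)$, then
\begin{equation}\label{typical}
\sigma k^{-1/2}p_k(\Delta_k)\to P(x),\qquad \Pr(d_k>\Delta_k)\to T(x).
\end{equation}
In this regime the sinh-Gordon equation reduces to the Liouville equation.

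Set $\Delta=\sigma y/\sqrt k$ and $z=e^{-s/(2k)}$, and define $X_k(y,s)=e^\theta/(2\sqrt k)$ and $Q_k(y,s)=\sigma q/\sqrt k$. Then
\begin{equation}\label{Lio1}
X_k(y,s)=X_k(0,s)\exp\Big(-\int_0^yQ_k(y',s)\,dy'\Big),\qquad X_k(0,s)\to s^{-1/2},
\end{equation}
by \eqref{zero}. Also $0\le Q_k\le Cs^{-1/2}$, by \eqref{apr}. We have $D=-2k\partial_s$ and $Z=2kX_k^2+O(1)$. For $s$ in a compact subset of $(0,\infty)$, the error in \eqref{SG} is $o(\sqrt k)\,Y=o(k^{3/2})$. Hence, uniformly in such $s$ and in $y$,
\begin{equation}\label{Lio2}
-\partial_sQ_k=X_k^2/\sqrt{2s}+o(1).
\end{equation}
The limiting forms of \eqref{Lio1} and \eqref{Lio2} are solved by
\[
X(y,s)=\frac1{\sqrt s+\sqrt2\,y},\qquad Q=\sqrt2\,X .
\]

To prove convergence to this solution, fix $0<s_0<s_1$ and put $e_k(y)=\sup_{s\ge s_0}|Q_k-Q|(y,s)$. For $s\ge s_1$ we have $|Q_k-Q|\le Cs_1^{-1/2}$. For $s\in[s_0,s_1]$, \eqref{Lio1} gives $|X_k^2-X^2|\le o(1)+Cs^{-1}\int_0^ye_k$. Integrating \eqref{Lio2} down from $s_1$, we get
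\[
e_k(y)\le Cs_1^{-1/2}+o(1)+Cs_0^{-1/2}\int_0^ye_k(y')\,dy' .
\]
Apply Gronwall's inequality, let $k\to\infty$, and then let $s_1\to\infty$. This shows that $Q_k\to Q$ and $X_k\to X$ for each $s>0$, uniformly for bounded $y$.

We now invert the transforms. The formula $\int_0^\infty e^{-st-r^2/(2t)}\,t^{-3/2}dt=\sqrt{2\pi}\,e^{-r\sqrt{2s}}/r$ gives
\[
\int_0^\infty e^{-st}\,T(x\sqrt t)\,dt=X(x,s)^2 .
\]
The step functions $t\mapsto Z_{2\lfloor kt\rfloor+1}(\Delta_k)$ take values in $[0,2]$, and their Laplace transforms tend to $2X(x,s)^2$. They therefore converge weakly-$*$ in $L^\infty$ to $2T(x\sqrt t)$. By \eqref{SG} and $Y_n\le2$,
\begin{equation}\label{SGcoef}
(2i+1)\,q_{2i+1}=\frac1{\sqrt2\,\sigma}\sum_{j\le i}b_{i-j}Z_{2j+1}+R_{2i+1},\qquad R_{2i+1}=o(\sqrt i).
\end{equation}
Since $\sqrt k\,b_{\lfloor kt\rfloor}\to(\pi t)^{-1/2}$ in $L^1_{\rm loc}$, it follows that $\sigma\sqrt k\,q_{2\lfloor kt\rfloor+1}(\Delta_k)$ converges for each $t>0$ to a limit $v(t)$. The convergence is dominated by $Ct^{-1/2}$. It thus holds in $L^1_{\rm loc}$, and $v$ has Laplace transform $Q(x,s)$.

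Now \eqref{stat} reads
\begin{equation}\label{pk}
p_k=\sum_{i+j=k-1}q_{2i+1}\,Z_{2j+1}.
\end{equation}
So $\sigma k^{-1/2}p_k(\Delta_k)$ tends to the value at $t=1$ of the convolution of $v(t)$ with $2T(x\sqrt t)$. This convolution is continuous and has Laplace transform $2QX^2=-\partial_xX^2$. It therefore equals $\sqrt t\,P(x\sqrt t)$, which proves the first limit in \eqref{typical}. As the sequence $\Delta_k$ was arbitrary, this limit is locally uniform in $x$, and the second limit follows by integration.

We also need the behaviour at $z=1$ for small $\Delta$. Take $k=\lceil\sigma^2/\Delta^2\rceil$, so that $y\to1$ as $\Delta\to0$. Using $1-z^n\le\min(1,ns/k)$ and \eqref{apr},
\[
0\le\Delta(\bar q-q)\le C\sqrt s,\qquad 0\le\bar\theta-\theta\le C\sqrt s+o(1).
\]
Let $\Delta\to0$ and then $s\to0$. Since $Q(1,0)=1$ and $X(1,0)=1/\sqrt2$, we obtain
\begin{equation}\label{small}
\bar q\sim1/\Delta,\qquad \bar Y\sim\bar Z\sim2N\sim\sigma^2/\Delta^2\qquad(\Delta\to0).
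\end{equation}
Moreover $\bar q\ge\bar F$ and $\bar Z\ge2G$. Together with Lemmas \ref{L1} and \ref{L3}, this shows that on $(0,L]$, for $L<a$,
\begin{equation}\label{order}
\bar q\asymp\Delta^{-1},\qquad \bar Y\asymp\bar Z\asymp\Delta^{-2},\qquad \Theta_k\asymp\omega_k/k .
\end{equation}

\subsection{Intermediate and large fluctuations}\label{large}

Suppose now that $\Delta\sqrt n\to\infty$ with $\Delta$ bounded, and fix $\kappa\in(0,1)$. By \eqref{apr} and Lemma \ref{L1}(b), $\sum_{i>\kappa n}E_i=o(\Delta^{-2})$ and $\max_{i>\kappa n}E_i=o(\Delta^{-2}/n)$. Let $\rho_j$ stand for $(1+j)^{-1/2}$ or for $\omega_j$. In both cases $\sum_{j\le n}\rho_j\le Cn\rho_n$, so
\begin{equation}\label{conc}
\sum_{i>\kappa n}E_i=o(\Delta^{-2}),\qquad \sum_{\kappa n<i\le n}E_i\,\rho_{n-i}=o(\Delta^{-2}\rho_n).
\end{equation}
The same holds for $Y$ and $Z$, which are dominated by $E$. In the convolutions below we use \eqref{conc} to discard the terms $i>\kappa n$, and let $\kappa\to0$ at the end.

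\emph{The coefficients of $q$.} Apply \eqref{conc} with $\rho_j=(1+j)^{-1/2}$ to the identity in \eqref{SGcoef} and to the bound on $R_n$ in \eqref{SG}. Since $b_k/(\sqrt2\,\sigma)\sim2\gamma k^{-1/2}$, we get
\begin{equation}\label{qk}
q_{2k+1}(\Delta)=\gamma k^{-3/2}\big[\bar Z(\Delta)+o(\Delta^{-2})\big].
\end{equation}

\emph{The coefficients of $\theta$.} From now on let $\Delta\le L<a$. Choose $L'>L$ with $G(L')\le1/2$. Estimate \eqref{qk} holds uniformly on $[\Delta,L']$. Integrating it and using \eqref{far},
\[
\theta_{2k+1}(\Delta)=\gamma k^{-3/2}\Big[\int_\Delta^{L'}\bar Z+o(\Delta^{-1})\Big]+m_k(L')+O\big(G(L')^2I_k\big),
\]
where the last constant does not depend on $L'$. There are two cases.
\begin{itemize}
\item If $\av{|\eta|^3}<\infty$, then $I_k\asymp k^{-3/2}$. By Lemma \ref{L1}(b), \eqref{G} and \eqref{far}, both $k^{3/2}m_k(L')$ and $\int_{L'}^\infty\bar Z$ are $O(\int_{L'}^\infty G)$. This is small for large $L'$.
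\item If $\av{|\eta|^3}=\infty$, then $k^{-3/2}=o(\mu_k)$. Hence $m_k(L')=m_k(0)-\int_0^{L'}F_{2k+1}\sim\mu_k$. By \eqref{small}, for each $\epsilon>0$ we have $|\int_\Delta^{L'}\bar Z-\sigma^2/\Delta|\le\epsilon/\Delta+C_{\epsilon,L'}$.
\end{itemize}
In both cases, letting $L'\to\infty$ after $k\to\infty$ gives
\[
\theta_{2k+1}(\Delta)\sim\Theta_k(\Delta).
\]

\emph{The tail.} The sequence $k^{3/2}\Theta_k$ is non-decreasing and $k^{1/2}\Theta_k$ is non-increasing. For $\mu_k$, the latter is seen by the substitution $y=\sigma\sqrt k\,r$. Hence $\Theta_j/\Theta_k=1+O(\kappa)$ for $(1-\kappa)k\le j\le k$. Apply \eqref{conc} with $\rho_j=\omega_j$ to the identities $DY=2Z\,D\theta$ and $DZ=2Y\,D\theta$. In view of \eqref{order}, this gives
\begin{equation}\label{YZ}
Y_{2k}\sim2\bar Z\,\Theta_k,\qquad Z_{2k+1}\sim2\bar Y\,\Theta_k .
\end{equation}
By \eqref{stat}, $\Pr(d_k>\Delta)=Y_{2k}/2\sim\bar Z\,\Theta_k$.

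\emph{The density.} By \eqref{apr} and \eqref{order}, $\sum_{i>\kappa k}q_{2i+1}=O(\Delta^{-2}k^{-1/2})=o(\bar q)$. We split \eqref{pk} into three parts.
\begin{itemize}
\item The terms $i\le\kappa k$ give $2\bar q\,\bar Y\Theta_k\,(1+O(\kappa)+o(1))$, by \eqref{YZ}.
\item The terms $j\le\kappa k$ give $\gamma k^{-3/2}\bar Z^2\,(1+O(\kappa)+o(1))$, by \eqref{qk} and \eqref{conc}.
\item The other terms add up to at most $o(\bar q)\max_{\kappa k<j<k}Z_{2j+1}=o(\bar q\,\bar Y\Theta_k)$.
\end{itemize}
Thus $p_k(\Delta)\sim2\bar q\,\bar Y\Theta_k+\gamma k^{-3/2}\bar Z^2$.

\subsection{Matching: proof of Theorem \ref{T2}}

It suffices to consider sequences $\Delta_k\in(0,L]$ along which $x=\sqrt k\Delta_k/\sigma$ has a limit in $[0,\infty]$. If the limit is infinite, the last factors in \eqref{mainT} and \eqref{mainP} tend to $1$, and section \ref{large} applies.

If the limit is finite, then $\Delta_k\to0$. By \eqref{small}, $\Theta_k\sim\gamma\sigma^2k^{-3/2}/\Delta_k$; when the third moment is infinite we also use $k\mu_k\to0$. The right sides of \eqref{mainT} and \eqref{mainP} are then asymptotic to $T(x)$ and $\sqrt k\,P(x)/\sigma$. Since $T$ and $P$ are continuous and positive on $[0,\infty)$, the claim follows from \eqref{typical}. Consequences (i)--(iii) follow from the theorem and \eqref{small}. \qed

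\subsection{Very large gaps and moments}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\Delta<a$ satisfy $G=G(\Delta)\le1/2$, and write $m_j=m_j(\Delta)$. We have
\[
W^2\preceq\cS^2\preceq\sum_{r\ge1}rW^{2r},\qquad (W^2)_{2k}=\Omega_k .
\]
Put $G_k=\sum_{j\le(k-1)/2}m_j$. By Lemma \ref{L1}(b), $\Omega_k\asymp I_k(\Delta)\,G_k$ for $k\ge k_0$, uniformly in $\Delta$.

The coefficient $(W^{2r})_{2k}$ is a sum of products of $2r$ factors $m_j$ whose indices add up to $k-r$. If $r<k$, the largest index is at least $\max(1,k/(4r))$, and the others are at most $(k-1)/2$. Hence
\[
(W^{2r})_{2k}\le Cr^{5/2}I_k(\Delta)\,G_k\,G^{2r-2}\le Cr^{5/2}G^{2r-2}\,\Omega_k .
\]
If $r=k$, the coefficient is $\psi(\Delta)^{2k}$. Since $h$ is bounded, $\int_0^1\psi(\Delta+y)\,dy\ge c\,\psi(\Delta)^2$, so $\Omega_k\ge ck^{-3/2}\psi(\Delta)^3$. This coefficient is therefore at most $Ck^{3/2}G^{2k-3}\Omega_k$. Summing over $r$, and taking $k_0\ge3$,
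\begin{equation}\label{two}
\Omega_k\le\Pr(d_k>\Delta)\le\big(1+CG(\Delta)^2\big)\,\Omega_k .
\end{equation}
As $G(\Delta)\to0$ when $\Delta\uparrow a$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Choose $L\in(0,a)$ with $G(L)\le1/2$. For $L\le\Delta<a$ we have $\Phi\asymp G\int_\Delta^\infty G$, by \eqref{far}. Also $\Omega_k\le CI_k(\Delta)\,G$. So \eqref{two} and \eqref{G} give
\begin{equation}\label{dom}
\Pr(d_k>\Delta)\le Ck^{-3/2}\Phi(\Delta)\qquad(k\ge k_0,\ \Delta\ge L).
\end{equation}
Further, $G(\Delta)\le C\av{(1+\eta)^2;\,\eta>\Delta}$. Suppose that $\av{|\eta|^u}<\infty$ with $u=(m+5)/2\ge4$. Then $\int_\Delta^\infty G\le C\Delta^{3-u}$, and
\[
\int_L^\infty\Delta^{m-1}\Phi\,d\Delta\le C\int_L^\infty\Delta^{u-3}G\,d\Delta<\infty .
\]

Now write $\av{d_k^m}=m\int_0^a\Delta^{m-1}\Pr(d_k>\Delta)\,d\Delta$. Use \eqref{mainT} on $(0,L]$, where $\Phi\asymp\Delta^{-3}$ and $\Delta^3\Phi\to\sigma^3/\sqrt{8\pi}$ at $0$. Use \eqref{dom} beyond $L$.
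\begin{itemize}
\item For $m<3$, the range $\Delta>L$ gives $O(k^{-3/2})$. Dominated convergence yields $\av{d_k^m}\sim(\sigma^2/k)^{m/2}\,m\int_0^\infty x^{m-1}T(x)\,dx$, which is the stated expression.
\item For $m=3$, the range $k^{-1/2}\ll\Delta\ll1$ dominates and gives $(3\sigma^3/\sqrt{8\pi})\,k^{-3/2}\ln\sqrt k$.
\item For $m>3$, we use dominated convergence if the limiting integral is finite, and Fatou's lemma otherwise.
\end{itemize}

Finally let $\Pr(\eta>y)\sim Ay^{-\beta}$. Then $\psi(y)\asymp y^{1-\beta}$ for large $y$, so $m_j(\sqrt k)\ge cI_j(\sqrt k)\ge ck^{-\beta/2}$ for $j_0\le j\le k$. Thus $\Pr(d_k>\sqrt k)\ge\Omega_k(\sqrt k)\ge ck^{1-\beta}$, and $\av{d_k^3}\ge ck^{5/2-\beta}$. For $\beta<4$ this is much larger than $k^{-3/2}\ln k$.
\end{proof}

\subsection{The tail constant for Erlang jumps}

The constant $C_p$ in $\varphi_p(\Delta)\sim C_p\Delta^{2p}e^{-2\Delta}$ was left undetermined in \cite{BMS} for $p>1$. Let $\hat f_p$ be the characteristic function of $f_p$. By the Spitzer--Baxter identity \eqref{SB},
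\[
\lambda_p:=\int e^{-y}\,U(dy)=\exp\Big(-\frac1{2\pi}\int_{-\infty}^\infty\frac{\ln(1-\hat f_p(t))}{1+t^2}\,dt\Big).
\]
As $\Delta\to\infty$, dominated convergence gives $\bar F(\Delta)\sim G(\Delta)\sim\lambda_p^2f_p(\Delta)$. Since $K_\Delta^r(0,0)\le G(\Delta)^{r-1}\sup_{x\ge\Delta}\bar F(x)$, we have $\bar q\sim\bar F$. Also $\bar Z\sim2G$ and $\bar Y\to1$. Hence $\varphi_p=\gamma\,(2\bar q\,\bar Y\int_\Delta^\infty\bar Z+\bar Z^2)\sim8\gamma\lambda_p^4f_p^2$, that is,
\[
C_p=\frac{\lambda_p^4}{(p!)^2\sqrt{2\pi(p+1)(p+2)}} .
\]
With $\lambda_0=2$ this gives $C_0=8/\sqrt\pi$, as in \cite{BMS}. With $\lambda_1=4/(1+\sqrt3)$ it gives
\[
C_1=\frac{32(7-4\sqrt3)}{\sqrt{3\pi}}=\frac{16}{\sqrt\pi}\,\frac{2702/\sqrt3+1560}{18817+10864\sqrt3}\approx0.748 .
\]
The expression for $C_1$ in the arXiv version of \cite{BMS} has a different value. It closely resembles the second form above, and we believe that it is misprinted.

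\section{Walks of finite length: proof of Theorem \ref{T4}}

We restore the variable $w$, and write $X_{ij}$ for the coefficient of $z^iw^j$. All our series are symmetric in $z$ and $w$, and $\sum_jX_{ij}=X_i$. Fix $\Delta\in(0,a)$ and put $l=n-k\ge k$. By \eqref{apr} and Theorem \ref{T2}, $E_i\le CI_i$ and $\Pr(d_k>\Delta)\asymp I_k$. We treat the terms of \eqref{exact} separately.

\subsection{The bulk term}

By \eqref{zero}, $\theta_{ij}\le C(ij)^{-1/2}(i+j)^{-1}$. So $ij\theta_{ij}$ is bounded, while $i\theta_{ij}$ and $j\theta_{ij}$ are at most $C(ij)^{-1/2}$. With $D'=w\partial_w$, the series $DD'\theta$ and $D\theta\,D'\theta$ thus have bounded coefficients. Since $DD'E=(2DD'\theta+4D\theta\,D'\theta)E$ and $\bar E<\infty$, we obtain $E_{ij}\le C/(ij)$ for $i,j\ge1$.

The term $\alpha_z\alpha_wZ$ in \eqref{exact} contributes
\[
\sum_{i<k,\ j<l}Z_{2i+1,2j+1}\,b_{k-1-i}\,b_{l-1-j}.
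\]
By dominated convergence, the part $i\le k/2$, $j\le l/2$ is asymptotic to $\bar Z/(\pi\sqrt{kl})$. The part $i>k/2$, $j\le l/2$ is $O(\sqrt k\,I_k/\sqrt l)=o((kl)^{-1/2})$, and the symmetric part is bounded in the same way.

It remains to consider $i>k/2$, $j>l/2$. The terms with $k-i\le\epsilon k$ or $l-j\le\epsilon l$ add up to $O(\sqrt\epsilon\,(kl)^{-1/2})$, by the bound on $E_{ij}$. The others add up to at most $C\epsilon^{-1}(kl)^{-1/2}\sum_{i>k}E_i=o((kl)^{-1/2})$. As $\epsilon$ is arbitrary, the whole contribution is asymptotic to $\bar Z/(\pi\sqrt{kl})$.

\subsection{The edge terms}

The term $\alpha_z^2\sinh^2\theta$ contributes at most $\Pr(d_l>\Delta)=o(1/l)=o((kl)^{-1/2})$. The term $\alpha_w^2\sinh^2\theta$ contributes $\Pr(d_k>\Delta)-\frac12\sum_{j\ge2l}E_{2k,j}$. Write $X_i^{>l}=\sum_{j>l}X_{ij}$. It remains to show that
\begin{equation}\label{claim}
E_i^{>l}=o\big(I_i+(il)^{-1/2}\big)\qquad\text{as } i,l\to\infty .
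\end{equation}

Lemma \ref{L1}(a) and the definition of $F$ give, for $i\ge1$,
\[
\sup_xF_{2i+1}^{>l}(x)\le Ci^{-3/2}\sum_{2j+1>l}\int g_j(dy)\,\av{1+\eta;\,\eta>y},\qquad
W_{2i+1}^{>l}(0)\le\frac C{\sqrt l}\int g_i(dy)\,\av{(1+\eta)^2;\,\eta>y}.
\]
The first sum is the tail of a series with total $\av{(1+\eta)V(\eta);\,\eta>0}<\infty$, so the first bound is $o(i^{-3/2})$. The second bound is $o((il)^{-1/2})$, because $g_i([0,y])=o(b_i)$ for each fixed $y$.

Formula \eqref{Leib} holds in two variables. For fixed $\delta>0$ it gives
\[
i\,q_i^{>l}(\delta)\le\sum_{j=1}^ij\,\sup_xF_j^{>l/2}(x)\,E_{i-j}(\delta)+C\sum_{j=1}^ij^{-1/2}E_{i-j}^{>l/2}(\delta).
\]
The terms $j<i/2$ add up to $o(i^{-1/2})$, by \eqref{conc}. So do the others, by the bound on $F^{>l/2}$ and because $\sum_jE_j^{>l/2}\to0$. Thus $q_i^{>l}(\delta)=o(i^{-3/2})$. By \eqref{far},
\[
\theta_i^{>l}(\Delta)\le\int_\Delta^{L'}q_i^{>l}(\delta)\,d\delta+W_i^{>l}(0)+CG(L')^2I_i .
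\]
Dominated convergence, followed by $L'\to\infty$, shows that $\theta_i^{>l}=o(I_i+(il)^{-1/2})$. Finally, the two-variable form of \eqref{rec} gives
\[
iE_i^{>l}\le2\sum_{j=1}^ij\,\theta_j^{>l/2}E_{i-j}+2\sum_{j=1}^ij\,\theta_j\,E_{i-j}^{>l/2}.
\]
The same splitting at $j=i/2$, now with $\rho_j=\omega_j$ in \eqref{conc}, proves \eqref{claim}. \qed

\section{Conclusions}

We have determined the law of the $k$-th gap at large $k$ for every bounded symmetric jump density with finite variance. Theorem \ref{T2} gives its density and its tail up to $\Delta=O(1)$, and Theorem \ref{T3} gives its tail beyond that scale.

The three features found for Erlang jumps in \cite{BMS} turn out to need different hypotheses. The typical law needs two moments of the jumps. The $k^{-3/2}$ large deviation law needs exactly three. The logarithmic law for $\av{d_k^3}$ holds with four, and fails for power tails of smaller index.

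Some questions remain. Theorem \ref{T1} also holds for L\'evy flights, where it may give access to the condensate found in \cite{DMS}, but Lemma \ref{L2} does not apply there. For asymmetric jumps, upward and downward crossings have different kernels, and we expect a two-component system in place of the single phase $\theta$. Theorem \ref{T4} concerns a fixed $\Delta$, and a version uniform in $\Delta$ is still missing.

\appendix
\section{Proof of Lemma \ref{L1}}

Estimates of type (a) are known \cite{Ca,VW,CC}. We give a short derivation of the form that we need.

\emph{(a)} The Spitzer--Baxter identity \cite[Chapter XVIII]{Fe} states that
\begin{equation}\label{SB}
\sum_{j\ge0}u^j\int e^{-\lambda y}g_j(dy)=\exp\Big(\sum_{n\ge1}\frac{u^n}n\av{e^{-\lambda x_n};\,x_n>0}\Big).
\end{equation}
Differentiating in $u$ gives, for $y>0$,
\[
j\,g_j(y)=\sum_{l=0}^{j-1}\int_{[0,y]}g_l(dt)\,f^{*(j-l)}(y-t).
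\]
By the local limit theorem for bounded densities \cite[Chapter XV]{Fe}, $\sigma\sqrt n\,f^{*n}(\sigma\sqrt n\,x)$ converges uniformly to the standard Gaussian density. In particular $f^{*n}\le Cn^{-1/2}$, so $jg_j(y)\le C\sum_lb_l(j-l)^{-1/2}\le C$. Insert this bound in the terms $l>j/2$, and use $\sum_lg_l=U$ in the terms $l\le j/2$. This gives $g_j(y)\le C(1+y)j^{-3/2}$.

Consequently $g_l([0,y])\le C(1+y)^2l^{-3/2}$ for $l\ge1$. Let $y=o(\sqrt j)$. The terms $l>\epsilon j$ contribute at most $C_\epsilon(1+y)^2/j=o(V(y)j^{-1/2})$. In the terms $l\le\epsilon j$ we have $f^{*(j-l)}(y-t)=2\gamma j^{-1/2}(1+O(\epsilon)+o(1))$. Their total mass is $V(y)-O((1+y)^2(\epsilon j)^{-1/2})\sim V(y)$. Letting $\epsilon\to0$ proves (a).

\emph{(b)} Since $\psi$ is non-increasing, for $0<\epsilon\le1$ and $t>0$,
\[
\int_0^t(1+y)\psi(x+y)\,dy\le\epsilon^{-2}\int_0^{\epsilon t}(1+y)\psi(x+y)\,dy .
\]
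This gives $I_j(x)\le I_i(x)$ for $i\le j$. The inequality $I_i(x)\le(j/i)^{3/2}I_j(x)$ is immediate.

For the upper bound on $m_j(x)$, use (a) on $[0,\sqrt j]$, and bound the rest by $b_j\psi(x+\sqrt j)\le CI_j(x)$. By the uniformity in (a), there are $\epsilon_0$ and $j_0$ such that $g_j(y)\ge c(1+y)j^{-3/2}$ for $y\le\epsilon_0\sqrt j$ and $j\ge j_0$. With the last display, this gives the lower bound. Since $\sum_jm_j(0)=G(0)<\infty$, the decreasing sequence $I_j$ is summable, and so $jI_j\to0$.

Next, $\psi(y)=\av{V(\eta-y);\,\eta>y}$. Hence, for each $\epsilon>0$,
\begin{equation}\label{psi}
\big|\psi(y)-(\sqrt2/\sigma)\av{(\eta-y)_+}\big|\le\epsilon\,\av{(\eta-y)_+}+C_\epsilon\Pr(\eta>y).
\end{equation}
Thus $\int_0^\infty(1+y)\psi(y)\,dy$ is finite exactly when $\av{|\eta|^3}$ is. With \eqref{G}, this proves the statements about $j^{3/2}I_j$ and $\int G$.

Suppose that the third moment is infinite, and put
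\[
\tilde g_j(y)=\frac{y\,e^{-y^2/(2\sigma^2j)}}{\sqrt\pi\,\sigma^2j^{3/2}} .
\]
We compare $\int g_j\psi$ with $\int\tilde g_j\psi$ on three ranges.
\begin{itemize}
\item On $[0,y_1]$, with $y_1$ fixed, both integrals are $O(j^{-3/2})=o(I_j)$.
\item On $[y_1,\epsilon\sqrt j]$, the ratio $g_j/\tilde g_j$ is arbitrarily close to $1$ for large $y_1$, small $\epsilon$ and large $j$, by (a).
\item On $[\epsilon\sqrt j,\infty)$, we use the fact that $x_j/(\sigma\sqrt j)$, conditioned on $x_1,\dots,x_j>0$, converges in law to the density $re^{-r^2/2}$ \cite{Bo}. As $\psi$ is monotone, the two integrals differ by $o(j^{-1/2}\psi(\epsilon\sqrt j))=o(I_j)$.
\end{itemize}
So $m_j(0)\sim\int\tilde g_j\psi$. Since $\int\tilde g_j(y)\Pr(\eta>y)\,dy=O(j^{-3/2})$, estimate \eqref{psi} gives $\int\tilde g_j\psi\sim\mu_j$.

\emph{(c)} By (a), $h(x)\le\sup f+C\av{1+|\eta|}\sum_{j\ge1}j^{-3/2}$, and $F_{2j+1}(x)\le Cj^{-3/2}\av{1+H}$ for $j\ge1$. By (a) and \eqref{G}, for each $y_1$,
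\[
|j^{3/2}F_{2j+1}(x)-2\gamma G(x)|\le\sup_{0<y\le y_1}|j^{3/2}g_j(y)-2\gamma V(y)|+C\av{1+H;\,H>y_1}.
\]
Letting $j\to\infty$ and then $y_1\to\infty$ proves the uniform convergence. Finally $\bar F\ge F_{2j+1}$ for any large $j$, and $G$ is bounded below on compact subsets of $[0,a)$. This gives the last assertion. \qed

\end{document}
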